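\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sy}[1]{\mathsf{#1}}   % operators of the type theory
\newcommand{\co}[1]{\mathtt{#1}}   % rule names and constructors
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\rel}{\mathrel{\triangleright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\Type}{\sy{Type}}
\newcommand{\U}{\sy{U}}
\newcommand{\Fun}{\sy{Fun}\,}
\newcommand{\Prf}{\sy{Prf}\,}
\newcommand{\Nat}{\sy{Nat}}
\newcommand{\N}{\sy{N}}
\newcommand{\id}{\sy{id}}
\newcommand{\p}{\sy{p}}
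\newcommand{\q}{\sy{q}}
\newcommand{\wh}{\mathbin{\sy{where}}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\nbe}{\mathrm{nbe}}
\newcommand{\LS}{\lambda^{\sy{Sing}}}
\newcommand{\LI}{\lambda^{\sy{Irr}}}
\newcommand{\LIs}{\lambda^{\sy{Irr}\star}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\br}{\boldsymbol{\rho}}

\title{Type-Checking with Singleton Types and Proof Irrelevance\\
from a Single Logical Predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abel, Coquand and Pagano gave a correct and complete type-checker for the normal
forms of two dependent type theories with a universe, one with singleton types
and one with proof-irrelevant propositions. We give a simpler proof of their
theorem. The normaliser is a program of the pure $\lambda$-calculus. Its
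termination, soundness and completeness come together from one logical
predicate, which relates a typed term to a finite set of programs. The general
eliminator for proofs is removed by a descent argument. Injectivity of the type
formers and the theorem on type-checking follow.
\end{abstract}

\section{Introduction and Related Work}

A proof assistant based on dependent types must decide when two types are equal.
This becomes harder when the equality of terms depends on their types, and
harder still when a universe lets types be computed.

A \emph{singleton type} $\{a\}_A$ \cite{Asp,SH} contains the terms of $A$ that
are equal to $a$. A variable of this type stands for $a$, so expanding it may
create new $\beta$-redexes. A \emph{proof-irrelevant proposition} $\Prf A$ has
all its inhabitants equal. The eliminator of Awodey and Bauer \cite{AB}
nevertheless lets a term use the content of a proof, provided that the term is
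judgmentally constant in that content.

Abel, Coquand and Pagano \cite{ACP} study a calculus $\LS$ with singletons, and
a calculus $\LI$ with propositions, pairs, natural numbers and enumerations.
Each has a universe. Their main theorem is that in both calculi normalisation by
evaluation (NbE) \cite{BS} decides equality, the type formers are injective, and
a bidirectional algorithm is correct and complete for checking normal forms.
Their proof evaluates terms in a Scott domain. A model of partial equivalence
relations (PERs) gives completeness of NbE, and a Kripke logical relation built
over that model gives soundness. This division of labour is still in
use~\cite{Hu}. Proofs by gluing \cite{Coq} avoid it, but they concern annotated
syntax, whereas here one unannotated term can have many types.

We prove the theorem for both calculi, on their unannotated syntax, with three
simplifications.

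\emph{One predicate replaces the two models.} We relate a typed term to a finite
\emph{set} of programs, and show that a related set reifies to a single normal
form of the term. For a one-element set this is soundness. For the set of values
of two equal terms it is completeness. Symmetry needs no proof, and transitivity
says that overlapping sets may be united.

\emph{Untyped $\lambda$-terms replace the domain.} Reification produces a
$\lambda$-term whose $\beta$-normal form is the answer. So there is no read-back
function, no scheme for generating names, and no adequacy theorem to prove. The
answer records a typing derivation, and therefore determines the term it
denotes before any injectivity is known.

\emph{The general eliminator is admissible.} We first allow proofs to be
eliminated into propositions only. The normal form of a constant term does not
mention its variable, and this reduces the general case to the special one.

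The only outside results we use are three textbook facts about the
$\lambda$-calculus, stated in Section~\ref{sec:sem}. From \cite{ACP} we take the
type-checking algorithm and, up to annotations and Remark~\ref{rem:diff}, the
equations of the normaliser. We use none of its lemmas.

\paragraph{Outline.}
Section~\ref{sec:calc} presents the calculi and Section~\ref{sec:skel} their
annotated normal forms. Section~\ref{sec:sem} defines the normaliser, which is
proved correct in Section~\ref{sec:nbe}. Section~\ref{sec:tc} treats
type-checking, and Section~\ref{sec:concl} compares the proof with others. The
three longer inductions are written out in the appendix.

\section{The Calculi}\label{sec:calc}

\subsection{Common rules}

The judgements are $\Gamma\vdash$, $\Gamma\vdash\sigma:\Delta$,
$\Gamma\vdash e:C$ and the corresponding equalities. The \emph{classifier} $C$
is either a type, and then $e$ is a term, or the symbol $\Type$, and then $e$ is
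a type. The letter $s$ stands for $\U$ or $\Type$.

\paragraph{Contexts and substitutions.}
Contexts are $\diamond$, and $\Gamma.A$ for $\Gamma\vdash A:\Type$. Substitutions
are explicit. We have $\Gamma\vdash\id:\Gamma$, $\Gamma\vdash():\diamond$,
$\Gamma.A\vdash\p:\Gamma$ and $\Gamma.A\vdash\q:A\p$. If
$\Gamma\vdash\sigma:\Delta$, then
\begin{itemize}
\item $\Delta\vdash\delta:\Theta$ gives $\Gamma\vdash\delta\sigma:\Theta$;
\item $\Delta\vdash e:C$ gives $\Gamma\vdash e\sigma:C\sigma$, where
  $\Type\,\sigma$ means $\Type$;
\item $\Delta\vdash A:\Type$ and $\Gamma\vdash t:A\sigma$ give
  $\Gamma\vdash(\sigma,t):\Delta.A$.
\end{itemize}
Composition and the action of substitutions are associative with unit $\id$. A
substitution $\sigma$ commutes with every operator, becoming $(\sigma\p,\q)$
under a binder. The other axioms are
\[
()\delta=(),\quad (\sigma,t)\delta=(\sigma\delta,t\delta),\quad
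\p(\sigma,t)=\sigma,\quad \q(\sigma,t)=t,\quad \id=(),\quad \id=(\p,\q).
\]

\paragraph{Equality.}
Equality is an equivalence relation. Each typing rule has a congruence rule, in
which the typings $e:C$ are replaced by equations $e=e':C$. Contexts are equal
when their entries are. The conversion rules replace a context or a classifier
by an equal one. As in \cite{ACP}, well-formedness conditions are implicit
premises. In particular, an axiom has as premises the typings of its two sides
and the premises from which these are derived.

\paragraph{Conventions.}
We attach names to the entries of contexts. We write $\Delta\supseteq\Gamma$ if
sending each variable of $\Gamma$ to the variable of the same name in $\Delta$
is a well-typed substitution, and we apply this substitution silently. We write
$B[a]$ for the substitution of $a$ for the last variable. Syntactic identity is
written $\equiv$.

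In the tables the ambient context is omitted, and $\Phi$ abbreviates the two
premises ``$A:\Type;\ x{:}A\vdash B:\Type$''. A rule with an underlined premise
is an \emph{elimination}, and that premise is its \emph{principal} one. The
daggers are used in Section~\ref{sec:skel}. Both calculi have the rules
\[
\begin{array}{lll}
\co{univ} & & \Longrightarrow\ \U:\Type\\
\co{el} & A:\U & \Longrightarrow\ A:\Type\\
\co{fun}_s & A:s;\ \ x{:}A\vdash B:s & \Longrightarrow\ \Fun A\,B:s\\
\co{lam} & \Phi;\ \ x{:}A\vdash b:B & \Longrightarrow\ \lambda b:\Fun A\,B\\
\co{app} & \Phi;\ \ \underline{t:\Fun A\,B};\ \ a:A
  & \Longrightarrow\ \sy{app}\,t\,a:B[a]
\end{array}
\]
and the axioms $\sy{app}\,(\lambda b)\,a=b[a]$ and $\lambda(\sy{app}\,t\,x)=t$.

\subsection{Calculus $\LS$}

This calculus adds the following rules, and the axiom that any two terms of
$\{a\}_A$ are equal.
\[
\begin{array}{lll}
\co{sing}_s & A:s;\ \ a:A & \Longrightarrow\ \{a\}_A:s\\
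\co{self} & A:\Type;\ \ a:A & \Longrightarrow\ a:\{a\}_A\\
\co{tag}^\dagger & A:\Type;\ \ a:A;\ \ t:\{a\}_A & \Longrightarrow\ t:A
\end{array}
\]
By congruence and conversion it follows, for $a:A$, that
\begin{equation}\label{eq:sing}
t:\{a\}_A\quad\text{if and only if}\quad t:A\ \text{ and }\ t=a:A .
\end{equation}

\subsection{Calculus $\LI$}

This calculus adds the following rules instead. Here $\sy{Step}\,B$ is the type
$(x{:}\Nat)\to B\to B[\sy{suc}\,x]$, and $i$ ranges over $0,\dots,j-1$.
\[
\begin{array}{lll}
\co{sum}_s & A:s;\ \ x{:}A\vdash B:s & \Longrightarrow\ \Sigma\,A\,B:s\\
\co{pair} & \Phi;\ \ a:A;\ \ b:B[a] & \Longrightarrow\ (a,b):\Sigma\,A\,B\\
\co{fst} & \Phi;\ \ \underline{t:\Sigma\,A\,B} & \Longrightarrow\ \sy{fst}\,t:A\\
\co{snd} & \Phi;\ \ \underline{t:\Sigma\,A\,B}
  & \Longrightarrow\ \sy{snd}\,t:B[\sy{fst}\,t]\\
\co{nat} & & \Longrightarrow\ \Nat:\U\\
\co{zero} & & \Longrightarrow\ \sy{zero}:\Nat\\
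\co{suc} & t:\Nat & \Longrightarrow\ \sy{suc}\,t:\Nat\\
\co{natrec} & x{:}\Nat\vdash B:\Type;\ \ z:B[\sy{zero}];\ \ f:\sy{Step}\,B;\ \
  \underline{t:\Nat} & \Longrightarrow\ \sy{natrec}\,B\,z\,f\,t:B[t]\\
\co{enum}_j & & \Longrightarrow\ \N_j:\U\\
\co{c}^j_i & & \Longrightarrow\ \sy{c}^j_i:\N_j\\
\co{case}^j & x{:}\N_j\vdash B:\Type;\ \ t_i:B[\sy{c}^j_i]\text{ for all }i;\ \
  \underline{t:\N_j} & \Longrightarrow\ \sy{case}^j\,B\,\vec t\;t:B[t]\\
\co{prf}_s & A:s & \Longrightarrow\ \Prf A:s\\
\co{box}^\dagger & A:\Type;\ \ a:A & \Longrightarrow\ [a]:\Prf A\\
\co{where}^\dagger & A:\Type;\ \ B:\Type;\ \ \underline{t:\Prf A};\ \
  x{:}A\vdash b:B; \\
 & x{:}A,y{:}A\vdash b=b[y]:B & \Longrightarrow\ b\wh^B t:B
\end{array}
\]
We call the last premise of $\co{where}$ \emph{constancy}. A \emph{proposition}
is a type of the form $\N_0$ or $\Prf A$. Any two terms of a proposition, or of
$\N_1$, are equal. The remaining axioms are
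\begin{gather*}
\sy{fst}\,(a,b)=a,\qquad \sy{snd}\,(a,b)=b,\qquad (\sy{fst}\,t,\sy{snd}\,t)=t,\\
\sy{natrec}\,B\,z\,f\,\sy{zero}=z,\qquad
\sy{natrec}\,B\,z\,f\,(\sy{suc}\,t)
  =\sy{app}\,(\sy{app}\,f\,t)\,(\sy{natrec}\,B\,z\,f\,t),\\
\sy{case}^j\,B\,\vec t\;\sy{c}^j_i=t_i,\qquad
\sy{case}^j\,\N_j\,\sy{c}^j_0\cdots\sy{c}^j_{j-1}\,t=t
  \quad\text{(weak extensionality)},\\
b\wh[a]=b[a]\quad(\beta),\qquad b[\,[x]\,]\wh t=b[t]\quad(\eta),\\
a\wh(b\wh t)=(a\wh b)\wh t .
\end{gather*}
In the last one, $a$ does not depend on the variable bound in $b$.

Normal forms will have their proofs erased. To type them, the auxiliary calculus
$\LIs$ adds a constant $\star$, with the rule that $t:P$ gives $\star:P$ for
every proposition $P$.

\begin{definition}[Core]
The \emph{core} of $\LI$ is the subsystem in which $\co{where}$ is allowed only
if $B$ is a proposition. Constancy and the axioms for $\sy{where}$ are then
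instances of irrelevance, and we drop them. The core of $\LS$ is $\LS$ itself.
\end{definition}

\begin{definition}[Neutral terms and normal forms]
A \emph{normal form} is built from the variables $\q$ and $\q\p^i$ by the
operators above, with no other substitution, so that every principal argument is
neutral. It is \emph{neutral} if it is a variable, $\star$, or an elimination.
\end{definition}

Until Section~\ref{sec:irr} we work in the core of either calculus. Clauses about
type formers that the calculus lacks are to be dropped.

\section{Skeletons}\label{sec:skel}

Every rule in the tables that has no dagger is of the shape
\[
\Theta_1\vdash e_1:C_1;\ \dots;\ \Theta_l\vdash e_l:C_l\ \Longrightarrow\ e:C .
\]
The $e_i$ are distinct metavariables, and $\Theta_i$ is empty or a single
declaration. Moreover $\Theta_i$ and $C_i$ are built from $e_1,\dots,e_{i-1}$,
while $e$ and $C$ are built from $e_1,\dots,e_l$. So a tree of rule names
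determines its conclusion. We use such trees as annotated normal forms.

\begin{definition}[Skeletons]
The relation $\Gamma\vdash n\rel e:C$, read ``$n$ is a skeleton of $e$'', is
defined for $\Gamma\vdash e:C$, with $\Gamma$, $e$ and $C$ taken up to equality.
It is generated by three clauses.
\begin{enumerate}
\item $\Gamma\vdash\co{var}(x)\rel x:A$ if $x{:}A$ is declared in $\Gamma$.
\item For an instance of a rule $r$ without dagger,
  $\Gamma\vdash r(n_1,\dots,n_l)\rel e:C$ if
  $\Gamma,\Theta_i\vdash n_i\rel e_i:C_i$ for all $i$, and the skeleton of the
  principal premise, if there is one, is neutral. When $\Theta_i$ declares $x$,
  the $i$th argument binds $x$ and is written $\lambda x.n_i$.
\item $\Gamma\vdash\co{star}(N)\rel t:P$ for every term $t:P$, if
  $\Gamma\vdash N\rel P:\Type$ and $N$ is $\co{el}(\co{enum}_0)$ or of the form
  $\co{prf}_{\Type}(N')$.
\end{enumerate}
A skeleton is \emph{neutral} if its head is $\co{var}$, $\co{star}$ or an
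elimination. We put $\omega=\co{star}(\co{el}(\co{enum}_0))$.
\end{definition}

The \emph{erasure} $|n|$ is a normal form: $|\co{var}(x)|$ is the variable $x$,
$|\co{star}(N)|$ is $\star$, and $|r(n_1,\dots,n_l)|$ is the expression $e$ in
the conclusion of $r$, with $|n_i|$ in place of $e_i$.

\begin{lemma}\label{lem:skel}
Let $\Gamma\vdash n\rel e:C$.
\begin{enumerate}
\item If $\Delta\supseteq\Gamma$, then $\Delta\vdash n\rel e:C$.
\item If $\Gamma\vdash n\rel e':C'$, then $C=C'$ and $\Gamma\vdash e=e':C$.
\item $\Gamma\vdash e=|n|:C$ holds in $\LS$, respectively in $\LIs$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $n$. Part 1 holds because the rules are stable under
substitution. For part~2 at a rule $r$, go through the premises in order. Once
$e_1,\dots,e_{i-1}$ agree in the two instances, so do $\Theta_i$ and $C_i$, and
the induction hypothesis gives $e_i=e_i'$. Congruence concludes. At
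$\co{star}(N)$ the two propositions agree by induction, and the two terms by
irrelevance. Part 3 likewise uses congruence at $r$ and irrelevance at
$\co{star}$.
\end{proof}

\section{Semantics}\label{sec:sem}

\subsection{Programs}

A \emph{program} is an open term of the pure $\lambda$-calculus, taken up to
$\beta$-conversion. The variable names of the type theory serve as
$\lambda$-variables. We code a constructor $c$ by
$c(\vec d\,)=\lambda z.\,z\,\ulcorner c\urcorner\,(\lambda w.\,w\,\vec d\,)$,
where $\ulcorner c\urcorner$ is a Church numeral. We use the following
facts~\cite{Bar}.
\begin{enumerate}
\item Convertible terms have a common reduct.
\item Leftmost reduction reaches the normal form of any term that has one.
\item A finite system of mutually recursive equations, by cases on finitely many
  constructors and with a default case for all others, is solved by closed
  $\lambda$-terms.
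\end{enumerate}
Thus constructors are injective and disjoint. Skeletons are normal
$\lambda$-terms, so distinct skeletons are distinct programs, and a skeleton can
be computed from any term convertible to it.

Besides the constructors of skeletons we take $\co{PI}$, $\co{SIG}$, $\co{SING}$,
$\co{PRF}$, $\co{UNIV}$, $\co{LAM}$ and pairs $\pr{d,g}$. Application and
projections are given by
\[
\co{LAM}(f)\cdot g=f\,g,\qquad \pr{d,g}.1=d,\qquad \pr{d,g}.2=g .
\]
On any other constructor they return their first argument. In particular
$\omega\cdot g=\omega.1=\omega.2=\omega$.

\subsection{Reflection and reification}

We define the reification $\Dn_sX$ of a type value, the reflection $\up_Xk$ of a
neutral skeleton, and the reification $\dn_Xd$ of a value. Given $Y$ and $F$, put
$\hat x=\up_Y\co{var}(x)$, and let $\tau_s$ stand for the two arguments
``$\Dn_sY,\ \lambda x.\Dn_s(F\hat x)$''. The subscript $\Type$ is omitted.
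\[
\small
\begin{array}{l|l|l|l}
X & \Dn_sX & \up_Xk & \dn_Xd\\ \hline
\co{PI}(Y,F) & \co{fun}_s(\tau_s)
 & \co{LAM}(\lambda g.\up_{Fg}\co{app}(\tau,k,\dn_Yg))
 & \co{lam}(\tau,\lambda x.\dn_{F\hat x}(d\cdot\hat x))\\
\co{SIG}(Y,F) & \co{sum}_s(\tau_s)
 & \pr{g,\up_{Fg}\co{snd}(\tau,k)},\ g=\up_Y\co{fst}(\tau,k)
 & \co{pair}(\tau,\dn_Y(d.1),\dn_{F(d.1)}(d.2))\\
\co{SING}(Y,a) & \co{sing}_s(\Dn_sY,\dn_Ya) & a & \co{self}(\Dn Y,\dn_Ya)\\
\co{PRF}(Y) & \co{prf}_s(\Dn_sY) & k & \co{star}(\Dn X)\\
\co{UNIV} & \co{univ} & k & \Dn_\U d
\end{array}
\]
If $X$ is headed by any other constructor, then $\Dn_\U X=X$,
$\Dn X=\co{el}(X)$, $\up_Xk=k$ and $\dn_Xd=d$, except that
$\dn_{\co{enum}_0}d=\omega$ and $\dn_{\co{enum}_1}d=\co{c}^1_0$.

For the eliminators put $M=\lambda x.\Dn(F\,\co{var}(x))$ and
$\mathrm{Step}(F)=\co{PI}(\co{nat},\lambda m.\co{PI}(Fm,\lambda g.F(\co{suc}(m))))$.
The equations with $k$ are the default cases, and $j\ge2$.
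\begin{align*}
\mathrm{Rec}(F,z,f,\co{zero})&=z\\
\mathrm{Rec}(F,z,f,\co{suc}(m))&=f\cdot m\cdot\mathrm{Rec}(F,z,f,m)\\
\mathrm{Rec}(F,z,f,k)&=\up_{Fk}\,
  \co{natrec}(M,\dn_{F\co{zero}}z,\dn_{\mathrm{Step}(F)}f,k)\\
\mathrm{Case}^0(F,d)&=\up_{Fd}\,\co{case}^0(M,\omega)\\
\mathrm{Case}^1(F,d_0,d)&=d_0\\
\mathrm{Case}^j(F,\vec d,\co{c}^j_i)&=d_i\\
\mathrm{Case}^j(F,\vec d,k)&=\up_{Fk}\,k'
\end{align*}
In the last line let $m_i=\dn_{F\co{c}^j_i}d_i$. Then $k'=k$ if
$M=\lambda x.\co{el}(\co{enum}_j)$ and $m_i=\co{c}^j_i$ for all $i$, and
otherwise $k'=\co{case}^j(M,\vec m,k)$. On skeletons this test is programmed by
reading the outer constructors of $M\omega$ and of the $m_i$.

\subsection{Evaluation}

The value $\ev e\rho$ is defined by recursion on raw syntax. First,
\begin{gather*}
\ev{\id}\rho=\rho,\qquad \ev{\p}\rho=\rho.1,\qquad \ev{\q}\rho=\rho.2,\qquad
\ev{(\sigma,t)}\rho=\pr{\ev\sigma\rho,\ev t\rho},\\
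\ev{e\sigma}\rho=\ev e(\ev\sigma\rho),\qquad
\ev{\delta\sigma}\rho=\ev\delta(\ev\sigma\rho),\\
\ev{()}\rho=\ev{[a]}\rho=\ev{\star}\rho=\omega,\qquad
\ev{b\wh^Bt}\rho=\ev b\pr{\rho,\omega}.
\end{gather*}
For the other operators we evaluate the arguments, a binding argument $B$ giving
$\lambda g.\ev B\pr{\rho,g}$, and apply the matching operation. The operators
$\U$, $\sy{Fun}$, $\Sigma$, $\{\_\}\_$, $\sy{Prf}$, $\lambda$ become $\co{UNIV}$,
$\co{PI}$, $\co{SIG}$, $\co{SING}$, $\co{PRF}$, $\co{LAM}$. Application, pairing
and projections become those of programs. The operators $\Nat$, $\N_j$,
$\sy{zero}$, $\sy{suc}$, $\sy{c}^j_i$ become the skeleton constructors of their
rules. Finally $\sy{natrec}$ and $\sy{case}^j$ become $\mathrm{Rec}$ and
$\mathrm{Case}^j$.

\begin{definition}[Normalisation algorithm]
Let $\rho_\diamond=\omega$ and
$\rho_{\Gamma,x:A}=\pr{\rho_\Gamma,\up_{\ev A\rho_\Gamma}\co{var}(x)}$. With the
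conventions $\ev\Type\rho=\Type$ and $\dn_\Type=\Dn$, put
\[
\sk^C_\Gamma(e)=\dn_{\ev C\rho_\Gamma}\ev e\rho_\Gamma,\qquad
\nbe^C_\Gamma(e)=|\sk^C_\Gamma(e)| .
\]
The second is defined when the first is a skeleton.
\end{definition}

For example, in the context $X{:}\U,\ f{:}\{\lambda\q\}_{\Fun\U\,\U}$ the variable
$f$ is reflected to the identity function, so $\sy{app}\,f\,X$ normalises to $X$.
In the context $X{:}\U,\ h{:}\Prf\N_0$, the term $(\sy{case}^0\,X\,x)\wh^Xh$
normalises to $\sy{case}^0\,X\,\star$.

\section{Correctness of NbE}\label{sec:nbe}

\subsection{The logical predicate}

Bold letters denote finite \emph{non-empty} sets of programs, and we identify a
program with its one-element set. Operations act on sets elementwise, each
occurrence of a bold letter varying independently. A defining equation of
Section~\ref{sec:sem} therefore gives an inclusion of its left side in its right
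side. We write $\Gamma\vdash\bd\rel e:C$ if $\bd$ has \emph{exactly one} element
and that element is a skeleton of $e$.

A \emph{predicate} on a type $T$ over $\Gamma$ is a set of triples
$(\Delta,\bd,t)$ with $\Delta\supseteq\Gamma$ and $\Delta\vdash t:T$. Typed
objects are again taken up to equality.

\begin{definition}[Logical predicate]\label{def:pred}
We define $\Gamma\Vdash\bX\rel T:s\searrow R$, where $\Gamma\vdash T:s$ and $R$
is a predicate on $T$. The definition is inductive, first for $s=\U$ and then for
$s=\Type$.
\begin{description}
\item[(base)] $\bX=\{n\}$ and $\Gamma\vdash n\rel T:\U$, where $n$ is neutral,
  $\co{nat}$ or $\co{enum}_j$. For $\co{enum}_0$ and $\co{enum}_1$, $R$ contains
  all triples. Otherwise it consists of the $(\Delta,\{m\},t)$ such that
  $\Delta\vdash m\rel t:T$ and $m$ \emph{fits} $n$. Every neutral skeleton fits;
  $\co{c}^j_i$ fits $\co{enum}_j$; $\co{zero}$ fits $\co{nat}$; and $\co{suc}(m)$
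  fits $\co{nat}$ if $m$ does.
\item[(univ)] $s=\Type$, $\bX=\{\co{UNIV}\}$ and $T=\U$. Then $R$ consists of the
  $(\Delta,\bY,A)$ such that $\Delta\Vdash\bY\rel A:\U\searrow S$ for some $S$.
\end{description}
The other clauses have the premise $\Gamma\Vdash\bY\rel A:s\searrow S$.
\begin{description}
\item[(prf)] $\bX\subseteq\co{PRF}(\bY)$ and $T=\Prf A$. Then $R$ contains all
  triples.
\item[(sing)] $(\Gamma,\ba,a)\in S$, $\bX\subseteq\co{SING}(\bY,\ba)$ and
  $T=\{a\}_A$. Then $(\Delta,\bd,t)\in R$ iff $(\Delta,\bd\cup\ba,a)\in S$.
\end{description}
The last two clauses also have $\Gamma,x{:}A\vdash B:s$ and, for each
$u=(\Delta,\bg,a)\in S$, a premise $\Delta\Vdash\bF\bg\rel B[a]:s\searrow S_u$.
\begin{description}
\item[(fun)] $\bX\subseteq\co{PI}(\bY,\bF)$ and $T=\Fun A\,B$. Then
  $(\Delta,\bd,t)\in R$ iff, for all $\Delta'\supseteq\Delta$ and all
  $u=(\Delta',\bg,a)\in S$, we have
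  $(\Delta',\bd\cdot\bg,\sy{app}\,t\,a)\in S_u$.
\item[(sum)] $\bX\subseteq\co{SIG}(\bY,\bF)$ and $T=\Sigma\,A\,B$. Then
  $(\Delta,\bd,t)\in R$ iff, for all $\Delta'\supseteq\Delta$, there is
  $u=(\Delta',\bg,\sy{fst}\,t)\in S$ with $\bd.1\subseteq\bg$ and
  $(\Delta',\bd.2,\sy{snd}\,t)\in S_u$.
\end{description}
\end{definition}

In the next three lemmas we assume $\Gamma\Vdash\bX\rel T:s\searrow R$. Each is
proved by induction on this derivation, first for $s=\U$ and then for $s=\Type$.

\begin{lemma}[Monotonicity]\label{lem:mono}\hfill
\begin{enumerate}
\item If $(\Delta,\bd,t)\in R$, $\Delta'\supseteq\Delta$ and
  $\bd'\subseteq\bd$, then $(\Delta',\bd',t)\in R$.
\item If $\Delta\supseteq\Gamma$ and $\bX'\subseteq\bX$, then
  $\Delta\Vdash\bX'\rel T:s\searrow R'$, where $R'$ is the part of $R$ whose
  contexts include $\Delta$.
\item $\Gamma\Vdash\bX\rel T:\Type\searrow R$.
\end{enumerate}
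\end{lemma}
\begin{proof}
Each clause inherits these properties from its premises. In (base) use
Lemma~\ref{lem:skel}(1). In (univ), part 1 is part 2 for $s=\U$.
\end{proof}

\begin{lemma}[Reflection and reification]\label{lem:reify}\hfill
\begin{enumerate}
\item $\Gamma\vdash\Dn_s\bX\rel T:s$ and $\Gamma\vdash\Dn\bX\rel T:\Type$.
\item If $\Delta\supseteq\Gamma$ and $\Delta\vdash k\rel t:T$ with $k$ neutral,
  then $(\Delta,\up_\bX k,t)\in R$.
\item If $(\Delta,\bd,t)\in R$, then $\Delta\vdash\dn_\bX\bd\rel t:T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three parts are proved together; see Appendix~\ref{app:reify}.
\end{proof}

\begin{lemma}[Overlap]\label{lem:overlap}\hfill
\begin{enumerate}
\item If $\Gamma\Vdash\bX'\rel T':s\searrow R'$ and $\bX$ meets $\bX'$, then
  $T=T'$, $R=R'$ and $\Gamma\Vdash\bX\cup\bX'\rel T:s\searrow R$.
\item If $(\Delta,\bd,t)$ and $(\Delta,\bd',t')$ are in $R$ and $\bd$ meets
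  $\bd'$, then $t=t'$ and $(\Delta,\bd\cup\bd',t)\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two parts are proved together; see Appendix~\ref{app:overlap}.
\end{proof}

So $R$ is determined by $\Gamma$ and $\bX$, and we can stop naming it. For a
term $t:T$ we write $\Delta\Vdash\bd\rel t\in\bX$ if
$\Delta\Vdash\bX\rel T:\Type\searrow R$ and $(\Delta,\bd,t)\in R$. For a type
$T$ we write $\Delta\Vdash\bX\rel T\in\Type$ if there is such an $R$.

\begin{definition}[Environments]
Let $\Delta\vdash\sigma:\Gamma$. If $\Gamma=\diamond$, then
$\Delta\Vdash\br\rel\sigma\in\Gamma$ always holds. If $\Gamma=\Gamma'.A$, it
holds when $\Delta\Vdash\br.1\rel\p\sigma\in\Gamma'$ and
$\Delta\Vdash\br.2\rel\q\sigma\in\ev A(\br.1)$.
\end{definition}

In all three cases we call the set on the left \emph{related}. By
Lemmas~\ref{lem:mono} and~\ref{lem:overlap}:
\begin{quote}
Related sets stay related in larger contexts. They are closed under non-empty
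subsets and under unions of overlapping sets. The set $\bX$ in ``$\in\bX$'' may
be replaced by any related set of types that meets it.
\end{quote}
For environments this follows componentwise, by induction on $\Gamma$. We use
these facts freely.

\begin{theorem}[Fundamental theorem]\label{thm:fund}
If $\Gamma\vdash e=e':C$ and $\Delta\Vdash\br\rel\sigma\in\Gamma$, then
\[
\Delta\Vdash\ev e\br\cup\ev{e'}\br\ \rel\ e\sigma\ \in\ \ev C\br .
\]
The same holds for a typing, read as $e=e$, and for substitutions into $\Theta$,
with $\Theta$ in place of $\ev C\br$. Equal contexts have the same related
environments.
\end{theorem}
\begin{proof}
By induction on derivations; see Appendix~\ref{app:fund}.
\end{proof}

\begin{corollary}[Normalisation for the core]\label{cor:core}
Let $\Gamma\vdash e:C$.
\begin{enumerate}
\item $\sk^C_\Gamma(e)$ is a skeleton of $e$.
\item It does not change when $\Gamma$, $C$ and $e$ are replaced by equal ones.
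\item If $\Gamma\vdash e':C$ and $\sk^C_\Gamma(e)=\sk^C_\Gamma(e')$, then
  $\Gamma\vdash e=e':C$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Gamma=\Gamma'$ and $\br=\{\rho_\Gamma,\rho_{\Gamma'}\}$. We claim that
$\Gamma\Vdash\br\rel\id\in\Gamma$, by induction on the length. If the contexts
are extended by equal types $A$ and $A'$, the theorem relates
$\bY=\ev A\br\cup\ev{A'}\br$ to $A$. Lemma~\ref{lem:reify}(2) then relates
$\pr{\br,\up_\bY\co{var}(x)}$ to $(\p,\q)=\id$, and this set contains both new
environments.

Now let $C=C'$ and $e=e'$. Put $\bX=\ev C\br\cup\ev{C'}\br$ and
$\bd=\ev e\br\cup\ev{e'}\br$. The theorem gives $\Gamma\Vdash\bd\rel e\in\bX$. By
Lemma~\ref{lem:reify}, $\dn_\bX\bd$ consists of one skeleton of $e$. It contains
both $\sk^C_\Gamma(e)$ and $\sk^{C'}_{\Gamma'}(e')$, which proves parts 1 and~2.
Part 3 follows from part 1 and Lemma~\ref{lem:skel}(2).
\end{proof}

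\subsection{Calculus $\LI$: removing the general eliminator}\label{sec:irr}

Corollary~\ref{cor:core} covers all of $\LS$. For $\LI$ and $\LIs$ we show that
they neither identify more core terms nor contain new terms up to equality.

\begin{lemma}[Invariance]\label{lem:inv}
Let $\Gamma\vdash e:C$ in $\LIs$. Then $\sk^C_\Gamma(e)$ is a skeleton, and it
does not change when $\Gamma$, $C$ and $e$ are replaced by ones equal in $\LIs$.
\end{lemma}
\begin{proof}
In defining $\rel$ and $\Vdash$, and in the proofs leading to
Corollary~\ref{cor:core}, we used about the typed side of these relations only
that its judgements are closed under the core rules. The set of \emph{all}
judgements is also closed under them. So we may read the same definitions and
proofs with every judgement on the typed side declared to hold. That side then
carries no information, and $\omega$ is a skeleton of every term.

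Consequently $\omega$ is related at every related set of types. This follows by
induction on Definition~\ref{def:pred}, which now has no clause (sing). In (base)
and (univ) it holds because $\omega$ is neutral, and in (prf) it is trivial. In
(fun) and (sum) use $\omega\cdot g=\omega.1=\omega.2=\omega$.

It suffices to extend the induction of Theorem~\ref{thm:fund} to the remaining
rules of $\LIs$, since the proof of parts 1 and 2 of the corollary then applies.
\begin{itemize}
\item The rule for $\star$ is trivial, as every set is related at a proposition.
\item For $\co{where}$ and its congruence, apply the induction hypothesis for $b$
  to the related environment $\pr{\br,\omega}$.
\item In the associativity and substitution axioms, both sides have the same
  value.
\item For $(\beta)$ we must relate
  $\ev b\pr{\br,\omega}\cup\ev b\pr{\br,\ev a\br}$. This is the induction
  hypothesis for constancy, in the environment $\pr{\pr{\br,\omega},\ev a\br}$.
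\item For $(\eta)$, the values of both sides lie in
  $\ev b\pr{\br,\{\omega\}\cup\ev t\br}$. This environment is related, because
  every set is related at $\Prf A$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
In the core, let $\Gamma\vdash h:\Prf A$ and $\Gamma,x{:}A\vdash n\rel e:C$.
Suppose that $C$ is a classifier over $\Gamma$ and that $x$ is not free in $n$.
Then $\Gamma\vdash n\rel e^0:C$ for some $e^0$, and $\Gamma,x{:}A\vdash e=e^0:C$.
\end{lemma}
\begin{proof}
By induction on $n$, for all $\Gamma$. It is enough to find
$\Gamma\vdash n\rel e^0:C^0$ with any classifier $C^0$. Indeed,
Lemma~\ref{lem:skel} then gives $e=e^0$ and $C=C^0$ over $\Gamma,x{:}A$.
Weakening a type does not change the program $\sk$, so $C=C^0$ over $\Gamma$ by
Corollary~\ref{cor:core}.

If $n=\co{var}(y)$, then $y$ is declared in $\Gamma$.

If $n=\co{star}(N)$, the induction hypothesis makes $N$ a skeleton of a
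proposition $P$ over $\Gamma$, equal to $C$ over $\Gamma,x{:}A$. Take for $e^0$
the core term $e\wh^Ph$.

If $n=r(n_1,\dots,n_l)$, we construct $e_1^0,\dots,e_l^0$ in order. The earlier
ones determine $\Theta^0_i$ and $C^0_i$, which do not depend on $x$, and which
equal $\Theta_i$ and $C_i$ in its presence. By Lemma~\ref{lem:skel}(1) we have
$\Gamma,\Theta^0_i,x{:}A\vdash n_i\rel e_i:C^0_i$. The induction hypothesis gives
$\Gamma,\Theta^0_i\vdash n_i\rel e^0_i:C^0_i$. Now apply $r$.
\end{proof}

\begin{lemma}[Copies]\label{lem:copy}
Let $L$ be $\LI$ or $\LIs$. Every context $\Gamma$ of $L$ is equal in $L$ to a
core context, called a \emph{copy} of $\Gamma$. If $\Gamma\vdash e:C$ in $L$ and
$\Gamma^0$ is a copy of $\Gamma$, there is a core judgement
$\Gamma^0\vdash e^0:C^0$ with $C=C^0$ and $e=e^0$ in $L$. The same holds for
substitutions.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv} and Corollary~\ref{cor:core}(3), two copies of a type are
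equal in the core. So for a term we may take $C^0$ to be any copy of $C$.

We argue by induction on typing derivations. A conversion needs no change. For
$\star$, take a copy of the term in its premise. For any other rule except
$\co{where}$, copy the premises in order, building contexts and classifiers from
the earlier copies. Then reapply the rule and use congruence.

For $b\wh^Bt$, we may assume in the same way that $\Gamma$, $A$, $B$, $t$ and $b$
are typed in the core. Constancy is known only in $L$. Let
$n=\sk^B_{\Gamma,x:A}(b)$, a skeleton of $b$. Lemma~\ref{lem:inv}, applied to
constancy, gives
\[
n=\dn_{\ev B\rho_\Gamma}\,\ev b\pr{\rho_\Gamma,\up_{\ev A\rho_\Gamma}\co{var}(y)} .
\]
The right side does not contain $x$, so neither does its normal form $n$. By
descent there is a core term $\Gamma\vdash b^0:B$ with $b=b^0$ over
$\Gamma,x{:}A$. Hence $b\wh t=b^0\wh t=b^0$ in $L$, by congruence and $(\eta)$.
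\end{proof}

For instance, $(\sy{case}^0\,X\,x)\wh^Xh$ has the copy
$\sy{case}^0\,X\,(x\wh^{\N_0}h)$.

\subsection{Main results}

\begin{theorem}[Normalisation]\label{thm:nbe}
Let $L$ be $\LS$, $\LI$ or $\LIs$, and let $\Gamma\vdash e:C$ and
$\Gamma\vdash e':C$ in $L$.
\begin{enumerate}
\item $\nbe^C_\Gamma(e)$ is a normal form. It is computable, and depends on
  $\Gamma$, $C$ and $e$ only up to equality.
\item $\Gamma\vdash e=\nbe(e):C$. For $L=\LI$ this is read in $\LIs$.
\item $\Gamma\vdash e=e':C$ holds in $L$ if and only if $\nbe(e)\equiv\nbe(e')$.
\end{enumerate}
In particular, equality in $L$ is decidable.
\end{theorem}
\begin{proof}
For $\LS$, parts 1 and 2 are Corollary~\ref{cor:core} and
Lemma~\ref{lem:skel}(3), and part 3 follows from them.

For the other calculi, part 1 is Lemma~\ref{lem:inv}. By that lemma and
Lemma~\ref{lem:copy}, we may replace $\Gamma$, $C$, $e$ and $e'$ by copies. Part 2
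then follows as before. If $\nbe(e)\equiv\nbe(e')$, part 2 gives $e=e'$ in
$\LIs$. So $\sk(e)=\sk(e')$ by Lemma~\ref{lem:inv}, and $e=e'$ already in the
core by Corollary~\ref{cor:core}(3). The converse is in part~1.
\end{proof}

\begin{corollary}[Injectivity]\label{cor:inj}
Equal types that are both headed by type formers have the same former and equal
components. For example, $\Gamma\vdash\Fun A\,B=\Fun A'B'$ implies
$\Gamma\vdash A=A'$ and $\Gamma.A\vdash B=B'$.
\end{corollary}
\begin{proof}
Unfolding the definitions shows that $\nbe$ commutes with every type former. For
instance,
\[
\nbe_\Gamma(\Fun A\,B)\equiv\Fun\nbe_\Gamma(A)\,\nbe_{\Gamma.A}(B),\qquad
\nbe_\Gamma(\{a\}_A)\equiv\{\nbe^A_\Gamma(a)\}_{\nbe_\Gamma(A)} .
\]
Apply Theorem~\ref{thm:nbe}(1) and (3) to the components, beginning with $A$.
\end{proof}

\begin{corollary}[Conservativity of $\star$]\label{cor:cons}
Each context, type and term of $\LIs$ is equal to one of $\LI$, which is unique
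up to equality in $\LI$.
\end{corollary}
\begin{proof}
Existence is Lemma~\ref{lem:copy}, and uniqueness is Theorem~\ref{thm:nbe}(3).
\end{proof}

\begin{remark}\label{rem:diff}
Our auxiliary definitions depart from \cite{ACP} at three points, each needed to
keep normal forms well typed. We leave $\sy{case}^0$ stuck instead of sending it
to $\star$. We inspect the type $B$ before using weak extensionality. And we
derive $\star:\Prf A$ from a term of $\Prf A$, where \cite{ACP} asks for a term of
$A$. The calculus with that narrower rule lies between $\LI$ and $\LIs$. The
proofs of Lemma~\ref{lem:copy}, Theorem~\ref{thm:nbe} (with part 2 read in $\LIs$)
and the two corollaries apply to it unchanged.
\end{remark}

\section{Type-Checking Algorithm}\label{sec:tc}

We work in $\LS$ or $\LI$. The term to be checked is a normal form without
$\star$. In $\LI$ the types computed along the way may contain $\star$. In
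judgements we replace them by the equal types given by
Corollary~\ref{cor:cons}, which changes no answer of $\nbe$.

Equations are tested by Theorem~\ref{thm:nbe}. To \emph{match} a type against a
pattern such as $\Fun A\,B$, we normalise it and read off its head and
components. The \emph{tag} $\overline A$ \cite{Asp} is $\nbe(A)$ with its outer
singleton formers removed, so that $\overline{\{a\}_A}\equiv\overline A$.

\begin{definition}[Type-checking and type inference]
To check $\Gamma\vdash v\Leftarrow C$:
\begin{enumerate}
\item If $C$ matches $\{a\}_A$, check $v\Leftarrow A$ and then test $v=a:A$.
\item Otherwise, if $v$ is neutral, infer $v\Rightarrow A$. Test
  $\overline A=C$, or $\overline A=\U$ if $C$ is $\Type$.
\item Otherwise take the rule for the head operator of $v$, and match $C$ against
  the classifier in its conclusion. Check the arguments of $v$ against their
  premises, in the order of the rule. The constants $\Nat$ and $\N_j$ are
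  accepted at $\Type$ as well as at $\U$.
\end{enumerate}
To infer $\Gamma\vdash k\Rightarrow A$:
\begin{enumerate}\setcounter{enumi}{3}
\item For a variable, return its declared type, weakened to $\Gamma$.
\item For an elimination, infer a type for the principal argument and match its
  tag against the type in the principal premise. Check the other arguments in
  the order of the rule, and for $\sy{where}$ test constancy. Return the type in
  the conclusion.
\end{enumerate}
\end{definition}

In steps 3 and 5 the match determines those metavariables of the rule that are
not arguments of the term. With all types kept in normal form, this is the
algorithm of \cite[Section~7]{ACP}. We assume that $\Gamma$ and $C$ are well
formed.

\begin{theorem}[Correctness of type-checking]\label{thm:corr}
Checking and inference terminate. If $\Gamma\vdash v\Leftarrow C$, then
$\Gamma\vdash v:C$. If $\Gamma\vdash k\Rightarrow A$, then $\Gamma\vdash k:A$.
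\end{theorem}
\begin{proof}
Each call passes to a subterm, removes a singleton from the normal form of $C$,
or passes from checking to inference. We use induction along these calls. Step 1
is justified by \eqref{eq:sing}, and step 2 by $\co{tag}$, conversion and
$\co{el}$. Steps 3 to 5 apply the rule for the head of the term, followed by
$\co{el}$ for $\Nat$ and $\N_j$ at $\Type$. As the premises are established in
order, every call of $\nbe$ has well-formed input and so terminates.
\end{proof}

\begin{lemma}[Inversion]\label{lem:inversion}
Let $v$ be normal and $\Gamma\vdash v:C$. Then the rule for the head operator of
$v$ has an instance with derivable premises and conclusion $\Gamma\vdash v:C_0$.
If $v$ is a variable, we take for $C_0$ its declared type. In both cases, either
$\overline C\equiv\overline{C_0}$, or $C$ is $\Type$ and $C_0$ is $\Type$ or has
tag $\U$.
\end{lemma}
\begin{proof}
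The rules that leave the subject unchanged are conversion, $\co{self}$,
$\co{tag}$ and $\co{el}$. The first three preserve tags, and $\co{el}$ passes
from $\U$ to $\Type$. Remove them from the end of the derivation, moving context
conversions into the premises. This settles every case except $\q\p^i$.

That term comes from $\Gamma\vdash\p^i:\Theta$ and a typing of $\q$ in $\Theta$.
By induction on $i$, $\Theta$ equals $\Gamma$ without its last $i$ entries. Apply
the case of $\q$, and note that $A\sigma$ always has the same tag as
$\overline A\sigma$.
\end{proof}

\begin{theorem}[Completeness of type-checking]\label{thm:compl}
If $\Gamma\vdash v:C$, then $\Gamma\vdash v\Leftarrow C$. If $k$ is neutral and
$\Gamma\vdash k:A$, then $\Gamma\vdash k\Rightarrow A'$ for some $A'$ with the
same tag as $A$.
\end{theorem}
\begin{proof}
By induction on the term, treating inference first. The case of a variable is
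Lemma~\ref{lem:inversion}. For an elimination, take the rule instance given by
that lemma. By induction, the type inferred for the principal argument has the
tag of the type in the principal premise, and the latter is not a singleton. So
the match succeeds, and by Corollary~\ref{cor:inj} it finds the metavariables of
the instance up to equality. The remaining checks succeed by induction, and
constancy holds. The result equals $C_0$, which has the tag of $A$.

For checking, use a side induction on the number of outer singletons of $C$. In
step 1 apply \eqref{eq:sing}. In step 2, a type $C$ equals its own tag, and the
claim for inference applies. If $C$ is $\Type$, it applies to $C_0$, whose tag is
$\U$. In step 3, neither $C$ nor $C_0$ is a singleton. So $C=C_0$, or else $C$ is
$\Type$ and $C_0=\U$; in the second case $\co{el}$ turns the premises at $\U$ into
those at $\Type$. Injectivity and the induction hypothesis conclude as before.
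\end{proof}

\begin{corollary}
In $\LS$ and in $\LI$, the algorithm decides whether a normal form is a type, and
whether it has a given type.
\end{corollary}

\section{Conclusion}\label{sec:concl}

The proof has one inductively defined predicate, three lemmas about it, and one
fundamental theorem. That is all the semantics $\LS$ requires. For $\LI$ the same
construction is read a second time with a trivial typed side. Descent then shows
in addition that the Awodey--Bauer eliminator adds nothing, up to equality, to
elimination into $\N_0$ and the types $\Prf A$. Because the normaliser is a
$\lambda$-term, the question of computational adequacy, which \cite{ACP} leaves
to future work, does not arise for it.

\subsection{Related work on normalisation}

Proofs in the style of \cite{ACP,Hu} establish a reification lemma and a
fundamental theorem for each of two models, together with lemmas connecting the
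models. Here each is proved once. Abel, \"Ohman and Vezzosi \cite{AOV} already
use one parametrised relation and instantiate it twice. Their relation is built
on typed weak-head reduction, for a theory without singletons. \v{C}ubri\'c,
Dybjer and Scott \cite{CDS} combine PERs and presheaves in a single construction
for simple types.

The closest argument is Coquand's proof by gluing \cite{Coq}, extended in
\cite{CoqProp} to a proof-irrelevant type of propositions. It also obtains
soundness and completeness together, from a proof-relevant predicate in a
presheaf model with universes. It is a theorem about the initial model, so a
coherence theorem is needed to reach unannotated syntax. Coquand and Sterbac
\cite{CS} prove one for products and universes, keeping the domains of
abstractions, by way of the inversion method of Carneiro et al.\ \cite{Car}. That
method gives injectivity but, by design, no normalisation. We know of no version
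of this route that covers implicit singleton coercions or the Awodey--Bauer
eliminator. Our proof needs neither initiality nor a coherence theorem, since it
evaluates raw terms.

Several ingredients are borrowed. Normalising inside the $\lambda$-calculus with
higher-order codes goes back to Mogensen \cite{Mog}; see also \cite{AJ}.
Expansion at singleton types on untyped terms appears in \cite{CPT}. Defining the
graph of the interpretation of types inductively is Allen's method \cite{All}.
Lemma~\ref{lem:skel}(2) is a form of Streicher's partial interpretation of
annotated syntax \cite{Str}, and annotated normal forms are used in \cite{Coq}.
Evaluating $\sy{where}$ at a dummy element of every type comes from \cite{ACP}.
We have not seen elsewhere the use of finite sets with the overlap lemma, or the
removal of the eliminator by descent of skeletons.

\subsection{Further work on singletons and proof irrelevance}

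Corollary~\ref{cor:core} does not use the separation of the two calculi, so it
holds for the union of their cores. Lemma~\ref{lem:inv} does use it, since
$\omega$ need not be related at a singleton type. We make no claim about
singletons combined with the general eliminator.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:reify}}\label{app:reify}

We use Lemmas~\ref{lem:skel}(1) and~\ref{lem:mono} tacitly. Fresh variables exist
because all sets of programs are finite.

\emph{(base)} Part 1 is the premise, followed by $\co{el}$. Part 2 holds because
neutral skeletons fit. Part~3 is the definition of $R$, except at $\N_0$ and
$\N_1$. There $\omega$, respectively $\co{c}^1_0$, is a skeleton of every term.

\emph{(univ)} Part 1 is the rule $\co{univ}$. Part 2 is the clause (base). Part 3
is part 1 for $s=\U$.

\emph{(prf)} Part 1 follows by induction and the rule $\co{prf}$. Part 2 is
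trivial. Part 3 follows from part 1 and the clause for $\co{star}$.

\emph{(sing)} By induction, $\Dn_s\bY$ and $\Dn\bY$ are skeletons of $A$, and
$\dn_\bY\ba$ is one of $a$. This gives part 1 by $\co{sing}$. It gives part 3 by
$\co{self}$, since every term of $\{a\}_A$ equals $a$. Part 2 holds because
$\up_\bX k\subseteq\ba$.

\emph{(fun) and (sum), part 1.} Let $\Delta\supseteq\Gamma$, let $x$ be fresh,
and put $\hat x=\up_\bY\co{var}(x)$. By part 2 for $\bY$, the triple
$u_x=((\Delta,x{:}A),\hat x,x)$ is in $S$. By part 1 for $\bY$ and for the
premise indexed by $u_x$, both $\tau_s$ and $\tau$ consist of a skeleton of $A$
and one of $B$. Apply $\co{fun}$ or $\co{sum}$.

\emph{(fun), part 2.} Let $u=(\Delta',\bg,a)\in S$ with
$\Delta'\supseteq\Delta$. By induction $\dn_\bY\bg$ is a skeleton of $a$. So
$\co{app}(\tau,k,\dn_\bY\bg)$ is a neutral skeleton of $\sy{app}\,t\,a$. By
induction, $S_u$ relates its reflection at $\bF\bg$ to that term. This reflection
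contains $(\up_\bX k)\cdot\bg$.

\emph{(fun), part 3.} The predicate $S_{u_x}$ relates $\bd\cdot\hat x$ to
$\sy{app}\,t\,x$. So $\dn_{\bF\hat x}(\bd\cdot\hat x)$ is a skeleton of that term.
The rule $\co{lam}$ gives a skeleton of $\lambda(\sy{app}\,t\,x)=t$.

\emph{(sum), part 2.} Put $\bg=\up_\bY\co{fst}(\tau,k)$. For
$\Delta'\supseteq\Delta$, induction gives $u=(\Delta',\bg,\sy{fst}\,t)\in S$, and
then $(\Delta',\up_{\bF\bg}\co{snd}(\tau,k),\sy{snd}\,t)\in S_u$. These two sets
contain the two projections of $\up_\bX k$.

\emph{(sum), part 3.} Take the witness $u=(\Delta,\bg,\sy{fst}\,t)$. By induction,
$\dn_\bY\bg$ and $\dn_{\bF\bg}(\bd.2)$ are skeletons of $\sy{fst}\,t$ and
$\sy{snd}\,t$. The rule $\co{pair}$ gives a skeleton of
$(\sy{fst}\,t,\sy{snd}\,t)=t$. \qed

\subsection{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}

By Lemma~\ref{lem:reify}, overlapping sets reify to the same skeleton. So $T=T'$
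and $t=t'$ by Lemma~\ref{lem:skel}(2). In part 1, a common element shows that both
derivations end with the same clause, and that their corresponding components
meet. Where there is a premise for $\bY$, induction gives $A=A'$, $S=S'$ and
$\Gamma\Vdash\bY\cup\bY'\rel A:s\searrow S$.

\emph{(base), (univ), (prf).} Part 1 is now immediate. For part 2 in (univ), use
part 1 for $s=\U$. In the other two clauses, $R$ contains either all triples or
only triples with one-element sets.

\emph{(sing).} By part 2 for $S$ we have $a=a'$ and
$(\Gamma,\ba\cup\ba',a)\in S$. By part 2 and monotonicity, $S$ relates
$\bd\cup\ba$ to $a$ iff it relates $\bd\cup\ba\cup\ba'$ to $a$, and likewise for
$\bd\cup\ba'$. So $\ba$, $\ba'$ and $\ba\cup\ba'$ define the same $R$, which
proves part 1. For part 2, apply the induction hypothesis to $\bd\cup\ba$ and
$\bd'\cup\ba$.

\emph{(fun) and (sum), part 1.} For $u=(\Delta,\bg,a)\in S$, the sets $\bF\bg$ and
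$\bF'\bg$ meet. By induction $B[a]=B'[a]$ and $S_u=S'_u$, and
$(\bF\cup\bF')\bg$ has this same predicate. Hence $R=R'$, and the clause applies
to $\bY\cup\bY'$ and $\bF\cup\bF'$.

\emph{(fun), part 2.} The sets $\bd\cdot\bg$ and $\bd'\cdot\bg$ meet. Apply part 2
for $S_u$.

\emph{(sum), part 2.} Given $\Delta'$, let $u$ and $u'$ be the two witnesses, with
sets $\bg$ and $\bg'$. These sets meet, so
$w=(\Delta',\bg\cup\bg',\sy{fst}\,t)$ is in $S$. By part 1 for the premise indexed
by $w$, we have $S_u=S_w=S_{u'}$. Part 2 for $S_w$ shows that $w$ is a witness for
$\bd\cup\bd'$. \qed

\subsection{Proof of Theorem~\ref{thm:fund}}\label{app:fund}

We treat each typing rule together with its congruence rule, and leave $\sigma$
implicit on the typed side. The \emph{set of a premise} $e=e':C$ is
$\ev e\br\cup\ev{e'}\br$. If the premise binds a variable, its set consists of the
functions $\lambda g.\ev e\pr{\rho,g}$ and $\lambda g.\ev{e'}\pr{\rho,g}$ for
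$\rho\in\br$. We write $\bY$ and $\bF$ for the sets of $A$ and $B$, and otherwise
use the corresponding bold letter. Since related sets are closed under subsets,
it suffices to relate a set containing the values of both sides of the
conclusion.

\paragraph{Equivalence and conversion.}
Reflexivity and symmetry do not change the set. In transitivity, the two sets
share the values of the middle term. For conversion along $A=A'$, the sets
$\ev A\br$ and $\ev{A'}\br$ lie in one related set, so they have the same
predicate. The same remark shows, entry by entry, that equal contexts have the
same environments.

\paragraph{Substitutions.}
The rules for $\id$, $()$, $\p$, $\q$ and $(\delta,t)$ restate the definition of
related environments. For $e\delta$, and likewise for composition, the set of
$\delta$ is a related environment. Apply the induction hypothesis for $e$ to it.

\paragraph{Types.}
If $\Delta'\supseteq\Delta$ and $\Delta'\Vdash\bg\rel a\in\bY$, then
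$\pr{\br,\bg}$ is a related environment for $\Gamma.A$. So the induction
hypotheses for premises $x{:}A\vdash B:s$ and $x{:}A\vdash b:B$ give
\begin{equation}\label{eq:binder}
\Delta'\Vdash\bF\bg\rel B[a]:s
\qquad\text{and}\qquad
\Delta'\Vdash\mathbf b\,\bg\rel b[a]\in\bF\bg .
\end{equation}
Each formation rule now follows from its clause in Definition~\ref{def:pred}. The
rule $\co{el}$ is Lemma~\ref{lem:mono}(3). By Lemma~\ref{lem:overlap}, the
predicate of a compound type is the one computed from these premises.

\paragraph{Functions and pairs.}
The rule $\co{lam}$ follows from \eqref{eq:binder} and
$\co{LAM}(\mathbf b)\cdot\bg=\mathbf b\,\bg$. The rule $\co{app}$ is the clause
(fun). By monotonicity and overlap, the clause (sum) says that $\bd$ is related
to $t$ iff
\[
\bd.1\rel\sy{fst}\,t\in\bY\qquad\text{and}\qquad
\bd.2\rel\sy{snd}\,t\in\bF(\bd.1).
\]
This gives $\co{pair}$, $\co{fst}$ and $\co{snd}$.

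\paragraph{Singletons.}
A set $\bd$ is related at $\co{SING}(\bY,\ba)$ iff $\bd\cup\ba\rel a\in\bY$.
Taking $\bd=\ba$ gives $\co{self}$. Passing to the subset $\bd$ gives $\co{tag}$,
because $t=a:A$. For the axiom $t=t'$, the sets $\ev t\br\cup\ba$ and
$\ev{t'}\br\cup\ba$ overlap.

\paragraph{Irrelevant types.}
Every set is related at a proposition and at $\N_1$. This covers $\co{box}$, the
core rule for $\sy{where}$, the constant $\sy{c}^1_0$ and the irrelevance axioms.

\paragraph{Natural numbers.}
The rules $\co{zero}$ and $\co{suc}$ follow from (base). For $\co{natrec}$, the
set $\mathrm{Step}(\bF)$ is related to $\sy{Step}\,B$, by \eqref{eq:binder} and two
uses of (fun). It contains $\ev{\sy{Step}\,B}\br$. Thus
$\mathbf z\rel z\in\bF\co{zero}$ and $\mathbf f\rel f\in\mathrm{Step}(\bF)$. The
set of the principal premise is a single skeleton $m$ that fits $\co{nat}$. We
show, by induction on such $m$, that $m\rel t:\Nat$ implies
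\[
\mathrm{Rec}(\bF,\mathbf z,\mathbf f,m)\rel\sy{natrec}\,B\,z\,f\,t\in\bF m .
\]
\begin{itemize}
\item If $m=\co{zero}$, then $t=\sy{zero}$, and we use $\mathbf z$.
\item If $m=\co{suc}(m')$, then $t=\sy{suc}\,t'$ with $m'\rel t'$. Apply
  $\mathbf f$ to $m'$ and to the result for $m'$.
\item If $m$ is neutral, Lemma~\ref{lem:reify} shows that $M$,
  $\dn_{\bF\co{zero}}\mathbf z$ and $\dn_{\mathrm{Step}(\bF)}\mathbf f$ are single
  skeletons of $B$, $z$ and $f$. Together with $m$ they form a neutral skeleton
  of $\sy{natrec}\,B\,z\,f\,t$. Reflect it by Lemma~\ref{lem:reify}(2).
\end{itemize}

\paragraph{Enumerations.}
The constants follow from (base). For $\co{case}^j$, let $\bd$ be the set of the
principal premise $t$. As above, $M$ is a single skeleton of $B$.
\begin{itemize}
\item If $j=0$, then $\omega\rel t$. So $\co{case}^0(M,\omega)$ is a neutral
  skeleton of the conclusion, and we reflect it.
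\item If $j=1$, then $t=\sy{c}^1_0$, so the conclusion equals $t_0$. The sets
  $\bF\bd$ and $\bF\co{c}^1_0$ have the same predicate, since both lie in the
  related set $\bF(\bd\cup\{\co{c}^1_0\})$.
\item If $j\ge2$ and $\bd=\{\co{c}^j_i\}$, then $t=\sy{c}^j_i$, and we use the
  premise for $t_i$.
\item If $j\ge2$ and $\bd=\{k\}$ with $k$ neutral, then the $m_i$ are single
  skeletons of the $t_i$. So the test defining $k'$ has a single outcome. If it
  fails, $k'$ is a skeleton of the conclusion by the rule $\co{case}^j$. If it
  succeeds, then $B=\N_j$ and $t_i=\sy{c}^j_i$ by Lemma~\ref{lem:skel}(2). The
  conclusion then equals $t$ by weak extensionality, and $k'=k$ is again a
  skeleton of it. In both cases we reflect $k'$.
\end{itemize}

\paragraph{Remaining axioms.}
The axiom $\id=()$ is trivial. In $\id=(\p,\q)$ and in the $\eta$-laws for pairs
and functions, the values of the two sides have the same projections,
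respectively the same applications. The definition of related sets inspects
nothing else.

Weak extensionality for $j\le1$ is an instance of irrelevance. For $j\ge2$, the
value of $t$ is a constant or a neutral skeleton. The test for $k'$ succeeds, so
in both cases the left side has this same value.

In all other axioms, namely the laws of substitution and the computation rules,
unfolding $\ev{\_}$ gives the same program on both sides, for every $\rho$. The
induction hypothesis for the typing of either side concludes. \qed

\end{document}
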